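\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\syn}{\operatorname{syn}}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\bP}{\mathbf P}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sg}{\mathbb S}
\newcommand{\apart}{\mathrel{\#}}

\title[Undecidability of profiniteness: a short proof]
{A short proof that profiniteness in finitely generated varieties is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A variety is standard when all of its Boolean topological algebras are
profinite. Nurakunov and Stronkowski proved that standardness of the variety
generated by a finite algebra is undecidable, along with two related properties.
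Their argument depends on McKenzie's algebra $\mathsf A(\mathbf T)$ and on
Moore's theorem about definable principal subcongruences.

We give a self-contained proof of all three results which uses neither. To a
two-counter machine we attach a finite algebra with three kinds of operations.
If the machine halts, two identities reduce every long translation to
translations of depth three. If it does not, an ultrapower of its runs is a
Boolean topological algebra which is not profinite.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{What is proved}

For a variety $\V$, write $\V_{Bt}$ for the class of Boolean topological
algebras whose underlying algebras lie in $\V$. The profinite members of
$\V_{Bt}$ form the \emph{Boolean core} $\V_{Bc}$, and $\V$ is \emph{standard} if
the two classes coincide. Write $\mathsf V(\A)$ for the variety generated by an
algebra $\A$. The purpose of this note is to give a short proof of the main
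theorem of Nurakunov and Stronkowski \cite{NS18}.

\begin{theorem}\label{thm:standard}
It is undecidable, for a finite algebra $\A$ of finite type, whether
$\mathsf V(\A)$ is standard.
\end{theorem}

The same argument gives the other two undecidability theorems of \cite{NS18}.
The first concerns a sufficient condition for standardness, that of having
finitely determined syntactic congruences (FDSC). It answers
\cite[Problem 9.3]{CDFJ04}.

\begin{theorem}\label{thm:FDSC}
It is undecidable, for a finite algebra $\A$ of finite type, whether
$\mathsf V(\A)$ has FDSC.
\end{theorem}

The second concerns a necessary condition.

\begin{theorem}\label{thm:FO}
It is undecidable, for a finite algebra $\A$ of finite type, whether the Boolean
core of $\mathsf V(\A)$ is first-order axiomatizable among Boolean topological
algebras.
\end{theorem}

Apart from textbook facts, the only result we take on trust is the undecidability
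of the halting problem for two-counter machines.

\subsection{How it is proved}

An integer $i$ is determined by the signs of the numbers $i-k$, $k\in\Z$.
Equality, inequality and the successor relation can all be tested on these signs,
one $k$ at a time. So a counter machine can be simulated in a power of a finite
algebra $\A$ whose registers hold only signs. We give the machine a clock, which
advances at every step. One operation of $\A$ starts the machine, others perform
its steps, and the remaining ones are \emph{locked}: they return the absorbing
element $\bot$ unless one of their arguments is a halting configuration.

Suppose that the machine halts, and consider a long composition of operations
whose value is not $\bot$. If it contains a locked operation, then it contains a
halting configuration. If not, then it contains a long succession of clock
readings, and on these we can replay the halting computation. Either way some
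term supplies a halting configuration. This opens the locked operations, which
then provide a shortcut for the whole composition. FDSC follows.

Suppose that the machine does not halt. Its runs form an algebra in
$\mathsf V(\A)$ on which the locked operations are constant. In this algebra every
configuration has a finite past, while in an ultrapower some configuration has an
infinite past. With the one-point compactification topology, the first algebra is
profinite and the second is not.

\subsection{Why another proof; earlier work}

Johnstone \cite[VI.2.6]{Joh82} raised the question of which varieties are
standard. For varieties given by finitely many identities, Jackson \cite{Jac08}
proved that it is undecidable. For finitely generated varieties, Clark, Davey,
Freese and Jackson \cite{CDFJ04} suggested using McKenzie's algebra
$\mathsf A(\mathbf T)$ \cite{McK96a,McK96b}, whose variety has a finite residual
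bound exactly when the Turing machine $\mathbf T$ halts. Moore \cite{Moo16} showed
that this variety can lack FDSC even when $\mathbf T$ halts. In \cite{Moo15} he
added an operation and proved, by extending McKenzie's description of the
subdirectly irreducible algebras and carrying out a long analysis of polynomials,
that the new variety has definable principal subcongruences (DPSC) exactly when
$\mathbf T$ halts. Nurakunov and Stronkowski then proved that DPSC implies FDSC
and deduced Theorems \ref{thm:standard}--\ref{thm:FO}. Their paper is short, but
the complete proof includes \cite{McK96a,McK96b,Moo15}. We know of no other
proof.

The difficulty of those three papers comes from controlling subdirectly
irreducible algebras and principal congruences. The proof below needs no
description of either. In particular, the implication from DPSC to FDSC, which
has its own interest, is neither used nor reproved.

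Several ingredients are borrowed. From McKenzie \cite{McK96a,McK96b} come the
coding of integers by three-valued sequences, the collapse of all sequences having
an absorbing coordinate, and the idea of an operation that is activated by the
halting state. Moore \cite{Moo19} encoded counter machines in finite algebras
for a different problem. Proposition \ref{prop:FDSC} is known \cite{CDFJ04}; see
\cite{AGK21} for its history, which goes back to Numakura, Hunter and Almeida.
One-point compactifications combined with ultraproducts were used to refute
axiomatizability in \cite{CDJP08}, and again in \cite{NS18}. We prove what we need
of all this. The new ingredients are the algebra itself, with its clock and locked
operations, and the shortcut in Proposition \ref{prop:halts}.

\section{Toolbox}

All algebras are of finite type. We refer to \cite{BS81} for basic universal
algebra and for ultrapowers.

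\subsection{Topological algebras and Boolean cores}

A \emph{Boolean topological algebra} is an algebra with a compact, Hausdorff,
totally disconnected topology in which the basic operations are continuous. It is
\emph{profinite} if it is isomorphic, as a topological algebra, to an inverse
limit of finite discrete algebras. Equivalently, any two distinct elements are
separated by a congruence with open classes. (By compactness, such a congruence
has finitely many classes.)

The class $\V_{Bc}$ is \emph{first-order axiomatizable} if, for some set $\Sigma$
of first-order sentences, its members are exactly the Boolean topological algebras
whose underlying algebras satisfy $\Sigma$. If $\V$ is standard, the identities of
$\V$ form such a set.

\subsection{Translations and syntactic congruences}

A \emph{translation term of depth} $n\ge0$ is a term
\[
t(x)=g_n(\cdots g_2(g_1(x))\cdots),
\]
where each $g_i$ is an operation symbol with its \emph{input} in one place and new
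variables, called \emph{parameters}, in the other places. Giving the parameters
values in an algebra $\B$ produces a \emph{translation} of $\B$. An equivalence
relation is a congruence if and only if all translations preserve it. Hence the
largest congruence contained in an equivalence relation $\theta$ on $B$ is
\[
\syn(\theta)=\{(a,b)\mid t(a)\mathrel\theta t(b)
\text{ for all translations $t$ of }\B\}.
\]
For a set $F$ of terms $t(x,\bar p)$, put
\[
\theta_F=\{(a,b)\mid t(a,\bar e)\mathrel\theta t(b,\bar e)
\text{ for all $t\in F$ and all tuples $\bar e$ from }B\}.
\]
Clearly $\syn(\theta)\subseteq\theta_F$. A variety has \emph{FDSC} if there is a
finite $F$ such that $\theta_F=\syn(\theta)$ for every equivalence relation
$\theta$ on every member of the variety.

\begin{proposition}[\cite{CDFJ04}]\label{prop:FDSC}
A variety with FDSC is standard.
\end{proposition}

\begin{proof}
Let $F$ witness FDSC for $\V$, and let $a\ne b$ be elements of $\B\in\V_{Bt}$.
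Split $B$ into two clopen sets separating $a$ from $b$, and let $\theta$ be the
resulting equivalence relation. For $t\in F$, the set of all $(c,d,\bar e)$ with
$(t(c,\bar e),t(d,\bar e))\notin\theta$ is closed, hence compact, so its
projection to $B^2$ is closed. The complement of $\theta_F$ is the union of these
finitely many projections. Thus $\syn(\theta)=\theta_F$ is a congruence with open
classes, and it separates $a$ from $b$.
\end{proof}

\subsection{One-point compactifications}

An element $\bot$ of an algebra $\B$ is \emph{absorbing} if each basic operation
returns $\bot$ whenever one of its arguments is $\bot$. Call such an algebra
\emph{unambiguous} if each basic operation takes each value $b\ne\bot$ at no more
than one tuple. Say that $a$ is a \emph{divisor} of $b$ if some translation,
possibly of depth $0$, maps $a$ to $b$.

\begin{lemma}\label{lem:onepoint}
Let $\B$ be infinite and unambiguous. Give $B$ the topology of the one-point
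compactification of the discrete space $B\setminus\{\bot\}$, with $\bot$ at
infinity. Then $\B$ is a Boolean topological algebra. It is profinite if and only
if every $b\ne\bot$ has finitely many divisors.
\end{lemma}

\begin{proof}
The topology is Boolean, and is generated by the sets $\{b\}$, $b\ne\bot$, and
their complements. The preimage of such a set $\{b\}$ under a basic operation is
empty or consists of one tuple of isolated points, so it is clopen. Hence the
operations are continuous.

Let $b\neq\bot$ have finitely many divisors. The non-divisors of $b$ form a
cofinite set which contains $\bot$ and is closed under translations. Collapsing
this set to a point gives a congruence with open classes in which $\{b\}$ is a
class. If this can be done for every $b\ne\bot$, then $\B$ is profinite.

Conversely, suppose that a congruence with open classes separates $b$ from $\bot$.
The class of $\bot$ is cofinite. It contains no divisor of $b$, because
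translations fix $\bot$.
\end{proof}

\subsection{Counter machines}

A \emph{two-counter machine} $\M$ has two counters holding nonnegative integers, a
finite set $Q$ of states with an initial state $\iota$ and a halting state $h$,
and finitely many \emph{instructions}. An instruction leads from a state $q$ to a
state $q'$, refers to a counter $j\in\{1,2\}$, and is of one of three kinds:
\begin{itemize}
\item \textsf{inc} adds $1$ to counter $j$;
\item \textsf{dec} applies when counter $j$ is positive, and subtracts $1$ from it;
\item \textsf{zero} applies when counter $j$ is zero, and leaves it unchanged.
\end{itemize}
No instruction leaves $h$. Every other state is left either by a single
\textsf{inc} instruction, or by one \textsf{dec} and one \textsf{zero} instruction
for the same counter. So outside $h$ exactly one instruction applies. We say that
$\M$ \emph{halts} if it reaches $h$ when started in $\iota$ with both counters
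zero.

\begin{fact}[Minsky \cite{Min61}]\label{fact:Minsky}
It is undecidable whether a given two-counter machine halts.
\end{fact}

\section{Computing with signs}

Fix a two-counter machine $\M$. We let it work over two sets, each carrying binary
relations $\to$ and $\#$. The first is $\Z$, where $i\to j$ means $j=i+1$ and
$i\apart j$ means $i\ne j$. The second is the set of signs $\Sg=\{-,0,+\}$, where
\[
{\to}=\{(-,-),\ (-,0),\ (0,+),\ (+,+)\},\qquad
{\#}=\Sg^2\setminus\{(0,0)\}.
\]
For $k\in\Z$, define $\sigma_k\colon\Z\to\Sg$ by letting $\sigma_k(i)$ be the sign
of $i-k$. A \emph{walk} in $\Sg$ is a sequence $e_0\to e_1\to\dots\to e_N$.

\begin{lemma}\label{lem:signs}\leavevmode
\begin{enumerate}
\item[(a)] Let $\rho$ be one of $=$, $\to$, $\#$, and let $i,j\in\Z$. Then
$i\mathrel\rho j$ if and only if $\sigma_k(i)\mathrel\rho\sigma_k(j)$ for all
$k\in\Z$.
\item[(b)] Every walk $e_0,\dots,e_N$ in $\Sg$ equals
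$\sigma_k(0),\dots,\sigma_k(N)$ for some $k\in\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each $\sigma_k$ preserves the three relations. For the converse, $k=i$ settles
the cases of $=$ and $\#$. In the case of $\to$, taking $k=i$ gives $j>i$, and
taking $k=i+1$ gives $j\le i+1$.

(b) If some $e_k$ is $0$, then all earlier terms are $-$ and all later terms are
$+$. Otherwise the walk is constant, and we take $k=-1$ or $k=N+1$.
\end{proof}

Let $D$ be $\Z$ or $\Sg$. A \emph{configuration} over $D$ is a tuple
$(q;\bar p)=(q;p_0,p_1,p_2,p_3)$ in $Q\times D^4$. It is \emph{halting} if $q=h$.
We call $p_0$ its \emph{clock} and $p_3$ its \emph{origin}. For an instruction $I$
leading from $q$ to $q'$ and referring to counter $j$, write
$(q;\bar p)\vdash_I(q';\bar p')$ if
\[
p_0\to p_0',\qquad p_3'=p_3,\qquad p'_{3-j}=p_{3-j},
\]
and
\[
\begin{array}{ll}
p_j\to p_j' &\text{when $I$ is of kind \textsf{inc}},\\
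p_j'\to p_j\ \text{ and }\ p_j\apart p_3 &\text{when $I$ is of kind \textsf{dec}},\\
p_j'=p_j\ \text{ and }\ p_j=p_3 &\text{when $I$ is of kind \textsf{zero}}.
\end{array}
\]
Over $\Z$ these are just the steps of $\M$, with counter values $p_1-p_3$ and
$p_2-p_3$. Thus each $z\in\Z$ starts a unique \emph{run}
\[
(\iota;z,z,z,z)=c_{z,0}\vdash c_{z,1}\vdash c_{z,2}\vdash\cdots,
\]
where $\vdash$ is the union of the relations $\vdash_I$. The configuration
$c_{z,n}$ has origin $z$ and clock $z+n$, and describes $\M$ after $n$ steps. The
run ends in a halting configuration if $\M$ halts, and is infinite otherwise.

The algebra $\A(D)$ has as its universe the disjoint union of $\{\bot\}$, $D$ and
$Q\times D^4$. It has an operation $s$, an operation $f_I$ for each instruction
$I$, and a \emph{locked} operation $r_q$ for each state $q$. For $p\in D$ and
$\bar p\in D^4$, and with $q'$ the state to which $I$ leads,
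\[
\begin{array}{rcll}
s(p)&=&(\iota;p,p,p,p),&\\[2pt]
f_I(u,\bar p)&=&(q';\bar p)&\text{if $u$ is a configuration and }
u\vdash_I(q';\bar p),\\[2pt]
r_q(u,v,w,\bar p)&=&(q;\bar p)&\text{if $u,v\ne\bot$ and $w$ is a halting
configuration.}
\end{array}
\]
In all other cases the value is $\bot$. In particular, $\bot$ is absorbing. The
places of $p$ and $\bar p$ are the \emph{register places}, and those of $u,v,w$
are the \emph{control places}. A value other than $\bot$ is always a
configuration, and is determined by the operation symbol and the arguments in the
register places.

Our finite algebra is
\[
\A=\A(\Sg).
\]
It has $81|Q|+4$ elements, and its tables are computable from $\M$.

Extend each $\sigma_k$ to a map from $\A(\Z)$ to $\A$ by fixing $\bot$ and by
applying $\sigma_k$ to the four entries of a configuration, keeping its state.

\begin{lemma}\label{lem:transfer}
Let $\omega$ be a basic operation and $\bar a$ a tuple from $\A(\Z)$.
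\begin{enumerate}
\item[(a)] If $\omega(\bar a)\ne\bot$, then
$\omega(\sigma_k\bar a)=\sigma_k(\omega(\bar a))$ for all $k$.
\item[(b)] If $\omega(\bar a)=\bot$, then $\omega(\sigma_k\bar a)=\bot$ for some
$k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The condition for $\omega$ to return a value other than $\bot$ is a conjunction of
requirements of two sorts. The first sort concerns only whether an argument is
$\bot$, an element of $D$, or a configuration in a given state. The maps
$\sigma_k$ do not change this. The second sort says that two entries are related
by $=$, $\to$ or $\#$. By Lemma \ref{lem:signs}(a), the condition therefore holds
for $\bar a$ if and only if it holds for every $\sigma_k\bar a$. When it holds,
the formula in (a) is immediate from the definition of $\omega$.
\end{proof}

\begin{proposition}\label{prop:member}
The algebra $\A(\Z)$ belongs to $\mathsf V(\A)$.
\end{proposition}

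\begin{proof}
For $a\ne\bot$ in $\A(\Z)$, let $\hat a=(\sigma_k(a))_{k\in\Z}\in A^\Z$. These
sequences have no coordinate $\bot$, and they are pairwise distinct by Lemma
\ref{lem:signs}(a). Let $J$ be the set of all sequences in $A^\Z$ having a
coordinate $\bot$. An operation with an argument in $J$ has its value in $J$. By
Lemma \ref{lem:transfer}, $\omega(\hat a_1,\dots,\hat a_m)$ equals $\hat b$ if
$\omega(a_1,\dots,a_m)=b\ne\bot$, and lies in $J$ otherwise. So
$J\cup\{\hat a\mid a\ne\bot\}$ is a subalgebra of $\A^\Z$, and sending $J$ to
$\bot$ and $\hat a$ to $a$ is a homomorphism from it onto $\A(\Z)$.
\end{proof}

\section{Undecidability}

Let $\V=\mathsf V(\A)$. We begin with the case in which $\M$ halts.

\begin{lemma}\label{lem:key}
If $\M$ halts after $N$ steps, then there is a term $\kappa$ such that, in $\A$,
the value $\kappa(e_0,\dots,e_N)$ is a halting configuration for every walk
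$e_0,\dots,e_N$ in $\Sg$.
\end{lemma}

\begin{proof}
All entries of $c_{0,0},\dots,c_{0,N}$ lie in $\{0,\dots,N\}$. We have
$c_{0,0}=s(0)$, and each $c_{0,n+1}$ is obtained by applying some $f_I$ to
$c_{0,n}$ and the entries of $c_{0,n+1}$. This gives a term $\kappa$ with
$\kappa(0,\dots,N)=c_{0,N}$ in $\A(\Z)$. No subterm takes the value $\bot$ here,
so repeated use of Lemma \ref{lem:transfer}(a) yields
\[
\kappa(\sigma_k(0),\dots,\sigma_k(N))=\sigma_k(c_{0,N})\qquad(k\in\Z).
\]
The right side is halting, and Lemma \ref{lem:signs}(b) finishes the proof.
\end{proof}

\begin{proposition}\label{prop:halts}
If $\M$ halts, then $\V$ has FDSC.
\end{proposition}

\begin{proof}
Suppose that $\M$ halts after $N$ steps. Let $F$ consist of the translation terms
of depth at most $N+3$; up to renaming parameters, there are finitely many. Let
$\theta$ be an equivalence relation on some $\B\in\V$, and let
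$(a,b)\in\theta_F$. We must show that $t(a)\mathrel\theta t(b)$ for every
translation term $t(x)=g_n(\cdots g_1(x)\cdots)$ with $n>N+3$ and all values of
its parameters in $\B$.

If the input of some $g_i$ with $i\ge2$ is in a register place, then $t$ is
constantly $\bot$ on $\A$, because no operation takes a value in $\Sg$. Then
$t(x)\approx t(y)$ holds in $\V$, and we are done. So assume that the inputs of
$g_2,\dots,g_n$ are all in control places. Put $g(x)=g_2(g_1(x))$. Let $\bar p$ be
the parameters in the register places of $g_n$, and let $q$ be the state of the
configurations that $g_n$ returns. We claim that there is a term $K(x)$, in $x$
and the parameters of $t$, such that the following hold for all values of the
variables in $\A$.
\begin{enumerate}
\item If $t(x)\ne\bot$, then $t(x)=(q;\bar p)$ and $g(x)\ne\bot$.
\item If $t(x)\ne\bot$ and $g(y)\ne\bot$, then $t(y)=t(x)$.
\item If $t(x)\ne\bot$, then $K(x)$ is a halting configuration.
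\end{enumerate}
Statement (1) is clear. In (2), both $g(x)$ and $g(y)$ differ from $\bot$, so both
equal the configuration determined by the register parameters of $g_2$. Hence
$t(y)=t(x)$.

For (3), suppose first that one of $g_2,\dots,g_n$ is a locked operation. Take for
$K$ the subterm of $t$ in its third place. If $t(x)\ne\bot$, then this operation
does not return $\bot$, so $K(x)$ is halting. Otherwise each of $g_2,\dots,g_n$ is
some $f_I$ with its input in the first place. Let $e_i$ be the parameter in the
clock place of $g_i$. If $t(x)\ne\bot$, then $g_2,\dots,g_n$ return configurations
with clocks $e_2,\dots,e_n$, each related to the next by $\vdash$. So
$e_2,\dots,e_n$ is a walk, and by Lemma \ref{lem:key} we may take
$K=\kappa(e_2,\dots,e_{N+2})$. This proves the claim.

It follows that $\A$ satisfies the identities
\begin{align*}
r_q(g(x),t(x),K(x),\bar p)&\approx t(x),\\
r_q(g(y),t(x),K(x),\bar p)&\approx r_q(g(x),t(y),K(y),\bar p).
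\end{align*}
Indeed, by (1) and (3), both sides of the first are $(q;\bar p)$ if
$t(x)\ne\bot$, and $\bot$ otherwise. By (1)--(3), both sides of the second are
$(q;\bar p)$ if neither $t(x)$ nor $t(y)$ is $\bot$, and $\bot$ otherwise.

These identities hold in $\B$ as well. Fix values of the parameters in $\B$, and
for $c\in B$ put
\[
\lambda_c(x)=r_q(g(x),t(c),K(c),\bar p).
\]
Since $t(c)$ and $K(c)$ are fixed elements of $B$, this is a translation of depth
$3$. From the two identities and $(a,b)\in\theta_F$ we obtain
\[
t(a)=\lambda_a(a)\mathrel\theta\lambda_a(b)=\lambda_b(a)
\mathrel\theta\lambda_b(b)=t(b).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:runs}
If $\M$ does not halt, then $\V_{Bc}$ is not first-order axiomatizable.
\end{proposition}

\begin{proof}
The configurations $c_{z,n}$, for $z\in\Z$ and $n\ge0$, are all defined and none
is halting. They are pairwise distinct, as their origins and clocks show. Let
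\[
P=\{\bot\}\cup\Z\cup\{c_{z,n}\mid z\in\Z,\ n\ge0\}.
\]
On $P$ the locked operations are constantly $\bot$. The only values other than
$\bot$ that the remaining operations take on $P$ are
\[
s(z)=c_{z,0}\qquad\text{and}\qquad f_I(c_{z,n},\bar p)=c_{z,n+1},
\]
where $I$ is the instruction that applies to $c_{z,n}$ and $\bar p$ lists the
entries of $c_{z,n+1}$. So $P$ is the universe of an unambiguous subalgebra $\bP$
of $\A(\Z)$, and $\bP\in\V$ by Proposition \ref{prop:member}. An integer has no
divisor but itself, and the divisors of $c_{z,n}$ are $c_{z,0},\dots,c_{z,n}$ and
their entries. Hence $\bP$, with the topology of Lemma \ref{lem:onepoint}, belongs
to $\V_{Bc}$.

Let $\bP^*$ be an ultrapower of $\bP$ by a nonprincipal ultrafilter on
$\mathbb N$. Being unambiguous with absorbing element $\bot$ is a first-order
property. So Lemma \ref{lem:onepoint} makes $\bP^*$ a Boolean topological algebra
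too. For $m\ge0$, let $b_m\in P^*$ be represented by a sequence whose $n$th term
is $c_{0,n-m}$ for all $n\ge m$. The elements $b_m$ are pairwise distinct and
differ from $\bot$. The first-order formula
\[
\bigvee_I\exists\bar p\ \ f_I(x,\bar p)\approx y
\]
holds in $\bP$ for every pair $(c_{0,n},c_{0,n+1})$, and hence in $\bP^*$ for
every pair $(b_{m+1},b_m)$. Thus all the $b_m$ are divisors of $b_0$, and $\bP^*$
is not profinite by Lemma \ref{lem:onepoint}.

The algebras $\bP$ and $\bP^*$ satisfy the same first-order sentences, but only
the first belongs to $\V_{Bc}$.
\end{proof}

\begin{theorem}\label{thm:equiv}
For a two-counter machine $\M$ and its finite algebra $\A$, the following are
equivalent:
\begin{enumerate}
\item $\M$ halts;
\item $\mathsf V(\A)$ has FDSC;
\item $\mathsf V(\A)$ is standard;
\item $\mathsf V(\A)_{Bc}$ is first-order axiomatizable.
\end{enumerate}
\end{theorem}

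\begin{proof}
Proposition \ref{prop:halts} gives (1)$\Rightarrow$(2), and Proposition
\ref{prop:FDSC} gives (2)$\Rightarrow$(3). For (3)$\Rightarrow$(4), take the
identities of $\A$ as axioms. Proposition \ref{prop:runs} gives
(4)$\Rightarrow$(1).
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:standard}, \ref{thm:FDSC} and
\ref{thm:FO}]
The algebra $\A$ is finite, of finite type, and computable from $\M$. By Theorem
\ref{thm:equiv}, an algorithm for any of the three properties would decide whether
$\M$ halts, contrary to Fact \ref{fact:Minsky}.
\end{proof}

\end{document}
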